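\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Serre's theorem for homomorphisms]{Bocksteins, tensor induction and the sharp form of Serre's theorem for homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

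\begin{abstract}
By a theorem of Serre, a torsion free group $\Ga$ and a subgroup $H$ of finite index have the same cohomological dimension. We determine what becomes of this theorem when the identity map of $\Ga$ is replaced by an epimorphism $\phi:G\to\Ga$. It fails without bound, already for free abelian $\Ga$: there are epimorphisms of arbitrarily large cohomological dimension which factor through a free group on a subgroup of finite index. For every pair $(\Ga,H)$ satisfying Moore's condition, we characterize the cohomology classes of $\Ga$ which die under all epimorphisms whose restriction $\phi_H$ over $H$ has dimension at most $d$. The criterion is the vanishing of a single cup product. It gives an inequality $\cd\phi\le\lambda\cdot\cd\phi_H$ with an optimal constant $\lambda$. For a normal subgroup of prime index, $\lambda$ is computed from the nilpotency of the Bockstein, and the largest value of $\lambda$ in index $n$ is the largest prime power dividing $n$. When $\cd\Ga$ is finite we obtain a second sharp inequality, which also holds for macroscopic dimension.
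\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{intro}

Serre proved that if $\Ga$ is torsion free and $H$ is a subgroup of finite index, then $\cd\Ga=\cd H$ (see \cite{Serre} or \cite[VIII.3]{Brown}). His proof has two halves. A product construction gives $\cd\Ga\le[\Ga:H]\cdot\cd H$, and an argument in the top dimension turns this into an equality.

Moore's conjecture generalizes the theorem by replacing the trivial module with an arbitrary one. Aljadeff and Meir \cite{AM} proved it for the groups in Kropholler's class $\mathbf{LH}\mathfrak{F}$, and for normal subgroups of prime index whose Bockstein is nilpotent. They also showed that the conjecture can hold when the Bockstein is not nilpotent, so that the powers of the Bockstein are not an obstruction for modules. In this paper we generalize Serre's theorem in another direction, by replacing the identity map of $\Ga$ with a homomorphism. Here the question of descent from $H$ to $\Ga$ has a complete answer, and the powers of the Bockstein are part of that answer.

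We fix the following terminology.
\begin{enumerate}
\item A \emph{pair} $(\Ga,H)$ is a group with a subgroup of finite index. It satisfies \emph{Moore's condition} if $H$ contains all the elements of prime order of $\Ga$. This is automatic if $\Ga$ is torsion free.
\item The \emph{cohomological dimension} $\cd\phi$ of a homomorphism $\phi:G\to\Ga$ is the supremum of those $k$ for which $\phi^*:H^k(\Ga,M)\to H^k(G,M)$ is nonzero for some $\Z\Ga$-module $M$. This notion is due to Grant (see \cite{DK,DD}).
\item We write $\gd\phi\le d$ if $BG\to B\Ga$ factors up to homotopy through a CW-complex of dimension at most $d$. This implies $\cd\phi\le d$. For $d=1$ it says that $\phi$ factors through a free group.
\item If $\phi$ is onto, $\phi_H$ denotes its restriction $\phi^{-1}(H)\to H$.
\end{enumerate}

Shapiro's lemma gives $\cd\phi_H\le\cd\phi$, and Serre's theorem asserts equality when $\phi$ is the identity of a torsion free group. Equality fails in general.

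\begin{example}\label{example}
Let $G=\langle a,b,c,t\mid [a,b]=c\cdot tct^{-1}\rangle$, and let $\phi$ map $G$ onto the free abelian group $\Ga$ with basis $a,b,t$ by killing $c$. The $2$-cell of the presentation is a cycle mod $2$ which maps to the torus spanned by $a$ and $b$. Hence $\cd\phi\ge2$. Put $s=t^2$ and $H=\langle a,b,s\rangle\le\Ga$, and write $a',b',c'$ for the conjugates of $a,b,c$ by $t$. Then $\phi^{-1}(H)$ is generated by $a,b,c,a',b',c',s$, subject to $[a,b]=cc'$ and $[a',b']=c'\cdot scs^{-1}$. The assignment
$$c\mapsto[a,b],\qquad c'\mapsto1,\qquad a'\mapsto sas^{-1},\qquad b'\mapsto sbs^{-1}$$
factors $\phi_H$ through the free group on $a,b,s$. So $\cd\phi_H=1$.
\end{example}

To measure this failure, let $\Om=\Ga/H$ and let $I$ be the kernel of the augmentation $\Z\Om\to\Z$. The exact Koszul sequence
$$0\to\La^jI\to\La^j\Z\Om\to\cdots\to\La^2\Z\Om\to\Z\Om\to\Z\to0$$
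defines a class $\om_j\in H^j(\Ga,\La^jI)$, with $\om_0=1$. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $(\Ga,H)$ satisfies Moore's condition. Let $d,k\ge1$ and $u\in H^k(\Ga,M)$, and put $j=\lceil k/d\rceil-1$. The following are equivalent.
\begin{enumerate}
\item $\phi^*u=0$ for every epimorphism $\phi:G\to\Ga$ with $\cd\phi_H\le d$.
\item $\phi^*u=0$ for every epimorphism $\phi:G\to\Ga$ with $\gd\phi_H\le d$.
\item $\om_j\cup u=0$ in $H^{j+k}(\Ga,\La^jI\otimes M)$.
\end{enumerate}
If $\Ga$ is finitely generated and $M$ is finite, it is enough in (2) to consider groups $G$ with a finite classifying space.
\end{theorem}

We have $\om_j=0$ for $j\ge[\Ga:H]$. Let $\lambda(\Ga,H)$ be the least $j$ with $\om_j=0$. The next theorem is the sharp form of the first half of Serre's proof.

\begin{theorem}\label{constant}
Suppose that $(\Ga,H)$ satisfies Moore's condition, and put $\lambda=\lambda(\Ga,H)$. Every epimorphism $\phi$ onto $\Ga$ satisfies
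$$\cd\phi_H\le\cd\phi\le\lambda\cdot\cd\phi_H.$$
For every $d\ge1$ the pair $(\Ga',H')=(\Ga\times\Z^{\lambda d},H\times\Z^{\lambda d})$ has the same constant $\lambda$, and there is an epimorphism $\phi$ onto $\Ga'$ with $\cd\phi_{H'}=d$ and $\cd\phi=\lambda d$.
\end{theorem}

If $H$ is normal of prime index, the \emph{Bockstein} $\beta\in H^2(\Ga,\Z)$ is the inflation of a generator of $H^2(\Ga/H,\Z)$. For $n>1$ let $q(n)$ be the largest prime power dividing $n$.

\begin{theorem}\label{values}
\begin{enumerate}
\item Let $H$ be normal of prime index $p$. If $\beta$ is not nilpotent then $\lambda(\Ga,H)=p$. Otherwise let $m$ be minimal with $\beta^m=0$. Then
$$\lambda(\Ga,H)=\min(p,\,2m-\delta),$$
where $\delta=1$ if $\beta^{m-1}$ is a corestriction from $H$, and $\delta=0$ if it is not.
\item If $[\Ga:H]=n>1$ then $\lambda(\Ga,H)\le q(n)$. For every $n>1$ equality holds for some torsion free $\Ga$ and some normal subgroup $H$ of index $n$.
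\end{enumerate}
\end{theorem}

Thus $q(n)$ is the best constant which is valid for all pairs of index $n$, and Serre's factor $[\Ga:H]$ is attained exactly at the prime powers. The pairs with acyclic $H$ constructed in \cite{AM} have $\lambda=p$, whether or not they satisfy Moore's conjecture.

The second half of Serre's proof also has a sharp form.

\begin{theorem}\label{finite}
Let $d,r\ge1$.
\begin{enumerate}
\item Suppose that $\cd\Ga=r$. If $\phi$ is an epimorphism onto $\Ga$ and $\cd\phi_H\le d$ for some subgroup $H$ of finite index, then
$$\cd\phi\le\frac{d(r+1)}{d+1}.$$
\item Let $\Ga=\Z^r$ and $H=p\Z^r$, where $p>r$ is a prime. There is a group $G$ with a finite classifying space and an epimorphism $\phi:G\to\Ga$ such that $\gd\phi_H\le d$ and $\cd\phi=\lfloor d(r+1)/(d+1)\rfloor$.
\end{enumerate}
\end{theorem}

When $\phi$ is the identity, Theorem \ref{constant} shows that $r$ is finite if $d$ is, and the inequality $r\le d(r+1)/(d+1)$ says that $r\le d$. This is Serre's theorem. At the other extreme, taking $d=1$ we obtain:

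\begin{corollary}\label{free}
For every $k\ge1$ there is a group $G$ with a finite classifying space and an epimorphism $G\to\Z^{2k-1}$ of cohomological dimension $k$, whose restriction to a subgroup of finite index factors through a free group.
\end{corollary}

The inequality of Theorem \ref{finite} does not really need a subgroup of finite index. We say that a metric space has \emph{macroscopic dimension} at most $d$ if it has a uniformly bounded open cover in which no point belongs to more than $d+1$ sets (see \cite{Gromov,Dr}).

\begin{theorem}\label{macro}
Let $Y$ be a finite connected simplicial complex whose fundamental group $\Ga$ has $\cd\Ga=r<\infty$. Suppose that the universal cover of $Y$ has macroscopic dimension at most $d$, where $d\ge1$. Then $H^k(\Ga,M)\to H^k(Y,M)$ is zero for all $M$ and all $k>d(r+1)/(d+1)$. For every $d\ge2$ and $r\ge1$ this range is best possible, already for $\Ga=\Z^r$.
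\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The product construction we use is Serre's. Its algebraic form is tensor induction, as in the Evens norm \cite{Evens}. Our main step is to filter the tensor induced complex by the number of factors which lie in the reduced chain complex, and to observe that each stage is a Koszul complex with free cells attached. We pass from spaces to groups by the Kan--Thurston theorem, whose strengthening \cite{BDH} underlies the examples of \cite{AM}.
\item The class $\om_1$ is the relative Berstein class studied in \cite{BCE}. The Sylow argument in Theorem \ref{values}(2) is of the kind used by \"Ozaydin \cite{Oz}. The case $k=r$ of Theorem \ref{macro} is the usual top dimensional argument, as in the work of Sauer \cite{Sauer} on quasi-isometries. An analogue of Corollary \ref{free} for compact spaces is the existence of group actions which raise dimension \cite{DW}.
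\item Our results concern homomorphisms. They do not decide Talelli's conjecture \cite{Talelli} that a torsion free group of finite Gorenstein cohomological dimension has finite cohomological dimension. They do show that the hypothesis $r<\infty$ cannot be traded for torsion freeness in Theorem \ref{macro}: no bound on $k$ in terms of $d$ alone holds for torsion free groups.
\end{enumerate}

Section \ref{general} contains generalities and the basic properties of the classes $\om_j$. The two nontrivial implications of Theorem \ref{main} are proved in Sections \ref{vanishing} and \ref{survival}, and Theorem \ref{constant} is deduced from them. Section \ref{bockstein} contains the proof of Theorem \ref{values}. Theorems \ref{finite} and \ref{macro} are proved in Section \ref{finitecd}.

\section{Generalities and the Koszul classes}\label{general}

Differentials lower the degree, and unadorned tensor products are over $\Z$. Let $\D$ be the derived category of $\Z\Ga$-modules, and let $M[k]$ be the module $M$ placed in degree $k$. For a complex $C$ we write
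$$H^k(C;M)=\Hom_{\D}(C,M[k]),$$
so that $H^k(\Z;M)=H^k(\Ga,M)$. A short exact sequence of complexes gives a long exact sequence of these groups. We shall use two standard facts.
\begin{enumerate}
\item[(V1)] If $C$ is a bounded below complex of projective modules, then $H^*(C;M)$ is the cohomology of $\Hom_\Ga(C,M)$. In particular $H^k(C;M)=0$ if $C_i=0$ for all $i\ge k$.
\item[(V2)] If $H_i(C)=0$ for all $i\le k$, then $H^k(C;M)=0$.
\end{enumerate}
An \emph{augmented complex} is a complex $C$ with a chain map $\eps:C\to\Z$. For $u\in H^k(\Ga,M)$ we write $u_C=u\circ\eps\in H^k(C;M)$. If there is an augmentation preserving map $C\to C'$, then $u_{C'}=0$ implies $u_C=0$.

Let $\phi:G\to\Ga$ be an epimorphism with kernel $N$, and let $P$ be a free resolution of $\Z$ over $\Z G$. The coinvariants $P_N$ form an augmented complex of free $\Z\Ga$-modules. We have $H^k(P_N;M)=H^k(G,M)$, and $u_{P_N}=\phi^*u$. The following description of $\cd\phi$ is known (compare \cite{DD}).

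\begin{lemma}\label{factor}
If $\cd\phi\le d$, then there is an augmentation preserving chain map from $P_N$ to an augmented complex $C$ of free $\Z\Ga$-modules concentrated in degrees $0,\dots,d$.
\end{lemma}

\begin{proof}
Let $C$ be the part in degrees at most $d$ of a free resolution of $\Z$ over $\Z\Ga$. There is a distinguished triangle $C\to\Z\to L[d+1]$, where $L$ is a module. The composite $P_N\to\Z\to L[d+1]$ is the pullback along $\phi$ of a class of degree $d+1$, so it vanishes. Hence the augmentation of $P_N$ lifts to $C$ in $\D$. Since $P_N$ is a nonnegative complex of free modules, the lift is represented by a chain map, and homotopic chain maps $P_N\to\Z$ are equal.
\end{proof}

Now let $\Om$ be any nonempty finite $\Ga$-set, and let $I=\ker(\Z\Om\to\Z)$. The Koszul complex is the exterior algebra $\La\Z\Om$, with the derivation which sends each $x\in\Om$ to $1$. Choosing $x_0\in\Om$ we have $\La^i\Z\Om=\La^iI\oplus(x_0\wedge\La^{i-1}I)$ as abelian groups. So the Koszul complex is exact, and its cycles in degree $i$ are $\La^iI$. Let
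$$K_j=\bigl(\La^j\Z\Om\to\cdots\to\Z\Om\to\Z\bigr)$$
be its part in degrees at most $j$. Then $K_j\cong\La^jI[j]$ in $\D$, and the class $\om_j=\om_j(\Ga,\Om)$ is the inclusion $\Z\to K_j$ of the degree zero term. It is compatible with restriction and inflation, and it vanishes for $j\ge|\Om|$. Signs of such classes will play no role.

\begin{lemma}\label{koszul}
\begin{enumerate}
\item If $\om_j=0$ then $\om_{j+1}=0$.
\item If there is a $\Ga$-map $\Om\to\Om'$ and $\om_j(\Ga,\Om)=0$, then $\om_j(\Ga,\Om')=0$.
\item Up to sign, $\om_j$ is the image of the cup power $\om_1^j$ under the projection $I^{\otimes j}\to\La^jI$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are chain maps $K_j\to K_{j+1}$, $K_j(\Om)\to K_j(\Om')$ and $K_1^{\otimes j}\to K_j$, the last given by multiplication. Each is the identity of $\Z$ in degree zero. The last one induces the projection $I^{\otimes j}\to\La^jI$ on homology.
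\end{proof}

The dual complex $K_j^*=\Hom_\Z(K_j,\Z)$ lies in degrees $0,-1,\dots,-j$. It is augmented by the dual of $\Z\to K_j$.

\begin{lemma}\label{dual}
For $u\in H^k(\Ga,M)$ we have $u_{K_j^*}=0$ if and only if $\om_j\cup u=0$.
\end{lemma}

\begin{proof}
As $K_j$ is a bounded complex of finitely generated free abelian groups, there are natural isomorphisms
$$\Hom_\D(K_j^*,M[k])\cong\Hom_\D(\Z,K_j\otimes M[k])\cong H^{j+k}(\Ga,\La^jI\otimes M).$$
They take $u\circ\eps$ to the tensor product of the morphisms $\Z\to K_j$ and $u:\Z\to M[k]$, which is $\pm\,\om_j\cup u$.
\end{proof}

\section{Tensor induction and the vanishing of classes}\label{vanishing}

In this section and the next, $(\Ga,H)$ satisfies Moore's condition and $\Om=\Ga/H$. The set of elements of prime order is closed under conjugation, so these elements act trivially on $\Om$.

Let $C$ be a complex of $\Z H$-modules. Each $x\in\Om$ is a right $H$-set, and we put $C(x)=\Z[x]\otimes_{\Z H}C$. An element $\gamma\in\Ga$ gives isomorphisms $C(x)\to C(\gamma x)$. Thus $\Ga$ acts on the \emph{tensor induced} complex
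$$C^\Om=\bigotimes_{x\in\Om}C(x),$$
with the usual signs when factors are permuted (see \cite{Evens}). An augmentation of $C$ induces one of $C^\Om$.

From now on $C$ is an augmented complex of free $\Z H$-modules in degrees $0,\dots,d$. Let
$$\widetilde C=(C_d\to\cdots\to C_0\to\Z)$$
be the reduced complex, and write $z$ for the generator $1$ of its term in degree $-1$. Form $E=\widetilde C\oplus\Z e$, where $e$ is an $H$-invariant element of degree $0$ with $\partial e=-z$. We augment $E$ by the quotient map $E\to E/\widetilde C=\Z$. Define $\iota:C\to E$ by $\iota(c)=c+\eps(c)e$ in degree $0$, and by the identity in positive degrees. This is an augmentation preserving injective chain map whose cokernel $(\Z e\to\Z z)$ is acyclic. By the K\"unneth formula $\iota^\Om:C^\Om\to E^\Om$ is a quasi-isomorphism.

As a graded abelian group,
$$E^\Om=\bigoplus_{S\subseteq\Om}\widetilde C^S,\qquad\text{where}\quad\widetilde C^S=\bigotimes_{x\in S}\widetilde C(x)\otimes\bigotimes_{x\notin S}\Z e.$$
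The differential maps $\widetilde C^S$ into the sum of $\widetilde C^S$ and the $\widetilde C^{S\cup\{x\}}$. Hence $F^a=\bigoplus_{|S|\ge a}\widetilde C^S$ is a $\Ga$-subcomplex. Put
$$T_j(C)=E^\Om/F^{j+1},$$
augmented by the projection to $T_0(C)=\Z$.

The construction applies in particular to the zero complex, for which $E=(\Z e\to\Z z)$. The elements $z$ in the various factors have odd degree. So $T_j(0)$ is the complex
$$\Z\to\Z\Om\to\La^2\Z\Om\to\cdots\to\La^j\Z\Om,$$
whose differential is, up to sign, multiplication by $\sum_{x\in\Om}x$. As an augmented complex it is isomorphic to $K_j^*$. It is a subcomplex of $T_j(C)$.

\begin{lemma}\label{freecells}
The modules in $C^\Om$ are free over $\Z\Ga$. The quotient $T_j(C)/T_j(0)$ is a bounded complex of free $\Z\Ga$-modules which vanishes in degrees greater than $jd$.
\end{lemma}

\begin{proof}
Choose a $\Z$-basis of $C$ which is permuted freely by $H$. It gives a basis of each $C(x)$ which is permuted freely by the stabilizer of $x$. Then $E^\Om$ has a basis of tensors $\bigotimes_xb_x$, where $b_x$ is $e$, $z$ or a basis element of $C(x)$. The group $\Ga$ permutes these tensors up to sign.

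Suppose that $\gamma$ fixes such a tensor up to sign, and that $b_x\in C(x)$ for some $x$. A power of $\gamma$ which acts trivially on $\Om$ must fix $b_x$, and is therefore trivial. It follows first that $\gamma$ has finite order, and then, by Moore's condition, that no power of $\gamma$ has prime order. So $\gamma=1$. The same argument applies to the basis of $C^\Om$.

Now $T_j(C)/T_j(0)$ has as a basis the tensors with at most $j$ factors different from $e$, and with at least one factor in some $C(x)$. These are permuted freely up to sign, and have degree at most $jd$.
\end{proof}

\begin{proposition}\label{dies}
Let $\phi:G\to\Ga$ be an epimorphism with $\cd\phi_H\le d$, and let $u\in H^k(\Ga,M)$. If $k>jd$ and $\om_j\cup u=0$, then $\phi^*u=0$.
\end{proposition}

\begin{proof}
Let $P$ be a free resolution of $\Z$ over $\Z G$, and put $N=\ker\phi$ and $G_H=\phi^{-1}(H)$. Lemma \ref{factor}, applied to $\phi_H$, gives a complex $C$ as above and an augmentation preserving chain map $f:P\to C$ which is $G_H$-linear.

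Identify $G/G_H$ with $\Om$, and let $P^\Om$ be tensor induced from $G_H$ to $G$. By the K\"unneth formula it is a resolution of $\Z$. Since $P$ is free, there is a $G$-linear augmentation preserving chain map $P\to P^\Om$. Compose it with $f^\Om:P^\Om\to C^\Om$. The group $N$ acts trivially on $C^\Om$, so we obtain augmentation preserving maps of $\Z\Ga$-complexes
$$P_N\to C^\Om\to E^\Om\to T_j(C).$$
It is therefore enough to show that $u_{T_j(C)}=0$.

By Lemma \ref{freecells} and (V1) we have $H^k(T_j(C)/T_j(0);M)=0$. Hence the restriction map $H^k(T_j(C);M)\to H^k(T_j(0);M)$ is injective. It takes $u_{T_j(C)}$ to $u_{K_j^*}$, which is zero by Lemma \ref{dual}.
\end{proof}

\section{Cases where a class survives}\label{survival}

We use the following form of the Kan--Thurston theorem. See \cite{KT}, and \cite{BDH,Maunder} for the finite case.

\begin{theorem}\label{KT}
For every connected CW-complex $Y$ there is a group $G$ and a map $BG\to Y$ which is onto on fundamental groups and induces an isomorphism in cohomology for every local coefficient system on $Y$. If $Y$ is finite, then $BG$ can be taken to be finite.
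\end{theorem}

Let $d\ge1$, and let $X$ be the $d$-skeleton of a contractible free $H$-CW-complex. Put $C=C_*(X)$, and form Serre's product
$$X^\Om=\prod_{x\in\Om}\;x\times_HX.$$
This is a connected CW-complex on which $\Ga$ acts by permuting the cells, and its cellular chain complex is $C^\Om$ (see \cite[VIII.3]{Brown}). By Lemma \ref{freecells} the action on the cells is free. So $W=X^\Om/\Ga$ is a CW-complex with an epimorphism $\pi_1(W)\to\Ga$, and $H^k(W,M)=H^k(C^\Om;M)$. The projection to the factor indexed by the trivial coset is an $H$-map $X^\Om\to X$.

\begin{proposition}\label{survives}
Let $u\in H^k(\Ga,M)$. If $k\le(j+1)d$ and $\om_j\cup u\ne0$, then the pullback of $u$ to $W$ is nonzero.
\end{proposition}

\begin{proof}
The space $X$ is $(d-1)$-connected and has dimension at most $d$. So the homology of $\widetilde C$ is free abelian and concentrated in degree $d$. By the K\"unneth formula, the homology of $F^a/F^{a+1}=\bigoplus_{|S|=a}\widetilde C^S$ is concentrated in degree $ad$. Hence $F^{j+1}$ has no homology in degrees less than $(j+1)d$, and (V2) gives $H^{k-1}(F^{j+1};M)=0$. It follows that the map
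$$H^k(T_j(C);M)\to H^k(E^\Om;M)\cong H^k(C^\Om;M)$$
is injective. It takes $u_{T_j(C)}$ to the pullback of $u$ to $W$. Finally $u_{T_j(C)}\ne0$, because its restriction to $T_j(0)\cong K_j^*$ is nonzero by Lemma \ref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The choice of $j$ means that $jd<k\le(j+1)d$. Clearly (1) implies (2), and (3) implies (1) by Proposition \ref{dies}.

Suppose that (3) fails. Then $u$ is nonzero on $W$ by Proposition \ref{survives}. Apply Theorem \ref{KT} to $W$, and let $\phi$ be the composite $G\to\pi_1(W)\to\Ga$. This is an epimorphism with $\phi^*u\ne0$. The covering of $BG$ with deck group $\Ga$ maps equivariantly to $X^\Om$, and hence $H$-equivariantly to $X$. Dividing by $H$, we factor the classifying map of $\phi_H$ through $X/H$. So $\gd\phi_H\le d$, and (2) fails.

If $M$ is finite, put $M^\vee=\Hom(M,\Q/\Z)$. Then $H^k(W,M)$ is naturally isomorphic to $\Hom(H_k(W,M^\vee),\Q/\Z)$, so $u$ is nonzero on a finite subcomplex $W_0$ of $W$. If $\Ga$ is finitely generated, we may enlarge $W_0$ so that it is connected and $\pi_1(W_0)$ maps onto $\Ga$. We then argue as before with $W_0$ in place of $W$.
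\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
The first inequality is Shapiro's lemma. For the second we may assume that $d=\cd\phi_H$ is finite. Apply Proposition \ref{dies} with $j=\lambda$. It shows that $\phi^*$ vanishes in degrees greater than $\lambda d$.

Now let $d\ge1$ be arbitrary. The pair $(\Ga',H')$ satisfies Moore's condition. Its classes $\om_j$ are pulled back from $\Ga$, which is a retract of $\Ga'$, so $\lambda(\Ga',H')=\lambda$. Let $u\in H^{\lambda d}(\Ga',\Z)$ be the pullback of a generator of $H^{\lambda d}(\Z^{\lambda d},\Z)$. Since $\om_{\lambda-1}\ne0$, the K\"unneth formula for a product with a torus gives $\om_{\lambda-1}\cup u\ne0$. By Theorem \ref{main} there is an epimorphism $\phi$ onto $\Ga'$ with $\cd\phi_{H'}\le d$ and $\phi^*u\ne0$. Then
$$\lambda d\le\cd\phi\le\lambda\cdot\cd\phi_{H'}\le\lambda d,$$
and equality holds throughout.
\end{proof}

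\section{Bocksteins and the constant $\lambda$}\label{bockstein}

We begin with the case of prime index.

\begin{lemma}\label{powers}
Let $H$ be normal of prime index $p$ in $\Ga$.
\begin{enumerate}
\item If $2i\le p-1$, then $\om_{2i}=0$ if and only if $\beta^i=0$.
\item If $2i+1\le p-1$, then $\om_{2i+1}=0$ if and only if $\beta^i$ is a corestriction from $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cyclic group $Q=\Ga/H$ acts freely on the subsets of $\Om=Q$ of any given size between $1$ and $p-1$. So for $j\le p-1$ the complex $K_j$ consists of $\Z$ and the first $j$ terms of a free resolution of $\Z$ over $\Z Q$. Let $K_j'$ be formed in the same way from the periodic resolution. By the comparison theorem there are chain maps $K_j\to K_j'$ and $K_j'\to K_j$ which are the identity on $\Z$. Hence $\om_j=0$ if and only if $\Z\to K_j'$ is zero in $\D$.

For $j=2i$ this morphism is a generator of $H^{2i}(Q,\Z)$ inflated to $\Ga$, so it is zero exactly when $\beta^i$ is. For $j=2i+1$ it is the image of the same class under the connecting homomorphism of $0\to I\to\Z Q\to\Z\to0$. The kernel of that homomorphism is the image of $H^{2i}(\Ga,\Z Q)=H^{2i}(H,\Z)$ in $H^{2i}(\Ga,\Z)$, that is, the image of corestriction.
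\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
(1) We always have $\om_p=0$. Also $\om_1\ne0$, since $\beta^0=1$ is not a corestriction. This settles the case $p=2$. Let $p$ be odd. If $\beta^{(p-1)/2}\ne0$, then $\om_{p-1}\ne0$ by Lemma \ref{powers}, and $\lambda=p$ by Lemma \ref{koszul}(1). In this case either $\beta$ is not nilpotent or $2m-1\ge p$, so the answer is as stated. Otherwise $2m\le p-1$. Then Lemma \ref{powers} gives $\om_{2m-2}\ne0$ and $\om_{2m}=0$, and shows that $\om_{2m-1}=0$ exactly when $\delta=1$.

(2) Put $q=q(n)$, and let $Q$ be the image of $\Ga$ in the symmetric group of $\Om$. It is enough to show that $\om_q(Q,\Om)=0$, and this may be checked on each Sylow subgroup $Q_p$ of $Q$. The orbits of $Q_p$ on $\Om$ have $p$-power sizes which add up to $n$. So the size of a smallest orbit $S$ divides $n$, and $|S|\le q$. Thus $\om_q(Q_p,S)=0$, and $\om_q(Q_p,\Om)=0$ by Lemma \ref{koszul}(2).

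For the examples, write $q=p^a$, and put $V=(\Z/p)^a$ and $Q=V\times\Z/(n/q)$. For the regular $V$-set, $K_{q-1}$ is the reduced chain complex, shifted by one, of the boundary of the simplex with vertex set $V$. This boundary is the unit sphere of the reduced regular real representation of $V$. So $\om_{q-1}(V,V)$ is the Euler class of that representation, with coefficients in the orientation module. The representation is a sum of nontrivial lines if $p=2$, and of nontrivial complex lines if $p$ is odd. The reduction of its Euler class mod $p$ is therefore a product of nonzero elements of the polynomial part of $H^*(V,\F_p)$, and is nonzero.

The projection $Q\to V$ is a map of $V$-sets. By Lemma \ref{koszul}(2) we get $\om_{q-1}(V,Q)\ne0$, and hence $\om_{q-1}(Q,Q)\ne0$. Apply Theorem \ref{KT} to the $(q+1)$-skeleton of a model for $BQ$ with finite skeleta. We obtain a group $\Ga$ with a finite classifying space, and an epimorphism $\Ga\to Q$ for which inflation is injective in degree $q-1$. The group $\Ga$ is torsion free, and the kernel $H$ has index $n$ and satisfies $\lambda(\Ga,H)=q$.
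\end{proof}

\section{Groups of finite cohomological dimension}\label{finitecd}

Let $d,k\ge1$ and $j=\lceil k/d\rceil-1$. Since $r+1-k$ is an integer, we have
\begin{equation}\label{range}
k+j\le r\quad\Longleftrightarrow\quad k+\frac kd\le r+1\quad\Longleftrightarrow\quad k\le\frac{d(r+1)}{d+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{finite}]
(1) The group $\Ga$ is torsion free, so Moore's condition holds. If $u$ has degree $k>d(r+1)/(d+1)$, then $\om_j\cup u$ has degree greater than $r$ by \eqref{range}. So it vanishes, and Theorem \ref{main} applies.

(2) Let $k=\lfloor d(r+1)/(d+1)\rfloor$. Then $k\ge1$ and $k+j\le r$. Let $x_1,\dots,x_r\in H^1(\Ga,\F_p)$ be the coordinate homomorphisms reduced mod $p$. They vanish on $H$, and each defines a $\Ga$-map
$$f_i:I\to\F_p,\qquad f_i\Bigl(\sum a_\gamma\,\gamma H\Bigr)=\sum a_\gamma\,x_i(\gamma).$$
The class $\om_1$ is represented, up to sign, by the cocycle $\gamma\mapsto\gamma H-H$. So $f_i$ takes $\om_1$ to $\pm x_i$. Consider the $\Ga$-map
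$$\La^jI\to\F_p,\qquad v_1\wedge\dots\wedge v_j\mapsto\det\bigl(f_s(v_t)\bigr)_{1\le s,t\le j}.$$
By Lemma \ref{koszul}(3) and graded commutativity, it takes $\om_j$ to $\pm j!\,x_1\cdots x_j$. Put $u=x_{j+1}\cdots x_{j+k}$. Then $\om_j\cup u$ is taken to $\pm j!\,x_1\cdots x_{j+k}$, which is nonzero because $p>j$. Theorem \ref{main} gives a group $G$ with a finite classifying space and an epimorphism $\phi:G\to\Ga$ with $\gd\phi_H\le d$ and $\cd\phi\ge k$. By (1) we have $\cd\phi=k$.
\end{proof}

Corollary \ref{free} is the case $d=1$, $r=2k-1$. For Theorem \ref{macro} we replace the permutation module $\Z\Om$ by a module of functions on $\Ga$.

\begin{lemma}\label{functions}
Let $Y$ and $d$ be as in Theorem \ref{macro}, and let $P$ be the simplicial chain complex of the universal cover $\widetilde Y$. Let $C$ be the part in degrees at most $d$ of the standard resolution, so that $C_i=\Z[\Ga^{i+1}]$. There is an exact sequence $0\to\Z\to A\to\bar A\to0$ of $\Z\Ga$-modules which are free over $\Z$, and a $\Ga$-linear chain map $\hat g:P\to A\otimes C$, such that $(1\otimes\eps)\hat g$ is the composite $P\to\Z\to A$.
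\end{lemma}

\begin{proof}
Take a uniformly bounded open cover of $\widetilde Y$ whose nerve $\mathcal N$ has dimension at most $d$. A partition of unity gives a map $f:\widetilde Y\to\mathcal N$. For a closed simplex $\sigma$ of $\widetilde Y$, let $\mathcal N_\sigma$ be the full subcomplex on those members of the cover which meet $\sigma$. Then $f(\sigma)\subseteq\mathcal N_\sigma$. Applying cellular approximation one dimension at a time, inside the subcomplexes $\mathcal N_\sigma$, we may make $f$ cellular while keeping this property.

Fix a point $y_0\in\widetilde Y$. For each member $U$ of the cover choose $\gamma_U\in\Ga$, so that $\gamma_Uy_0$ is at a uniformly bounded distance from $U$. Order the cover, and send the simplex $U_0<\dots<U_i$ of $\mathcal N$ to $(\gamma_{U_0},\dots,\gamma_{U_i})\in C_i$. Composing with $f$ gives a $\Z$-linear augmentation preserving chain map $g:P\to C$. For every $i$-simplex $\sigma$ there is a finite set $F\subseteq\Ga$ such that $\gamma^{-1}g(\gamma\sigma)\in\Z[F^{i+1}]$ for all $\gamma\in\Ga$.

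Let $\Z^\Ga$ be the module of all functions $\Ga\to\Z$, with the action $(\delta a)(\gamma)=a(\gamma\delta)$. By the last paragraph, the function
$$\hat g(c):\gamma\mapsto\gamma^{-1}g(\gamma c)$$
is an element of $\Z^\Ga\otimes C$ for every $c\in P$. The map $\hat g$ is a chain map, it is $\Ga$-linear for the diagonal action, and $(1\otimes\eps)\hat g(c)$ is the constant function $\eps(c)$. Since $P$ and $\Ga$ are countable, $\hat g$ takes values in $A\otimes C$ for some countable submodule $A$ of $\Z^\Ga$ containing the constants. The quotient $\bar A=A/\Z$ embeds in $\Z^\Ga$ as an abelian group, by subtracting the value at the identity. Countable subgroups of a product of copies of $\Z$ are free \cite[\S19]{Fuchs}, so $A$ and $\bar A$ are free over $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{macro}]
Let $k>d(r+1)/(d+1)$ and $j=\lceil k/d\rceil-1$. Then $k>jd$, and $k+j>r$ by \eqref{range}. If $j=0$ then $H^k(\Ga,M)=0$, so we assume $j\ge1$. With the notation of Lemma \ref{functions}, consider the complex
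$$T=\bigl(A\otimes C_d\to\cdots\to A\otimes C_0\to\bar A\bigr).$$
Here $\bar A$ lies in degree $-1$, and the last map is $1\otimes\eps$ followed by the projection. That map is onto. So $T$ is quasi-isomorphic to the subcomplex $T'$ obtained by deleting $\bar A$ and replacing $A\otimes C_0$ by the kernel. The complex $T'$ is augmented by $1\otimes\eps$, and $\hat g$ is an augmentation preserving map $P\to T'$.

An equivariant cellular approximation to the diagonal $\widetilde Y\to\widetilde Y^j$ gives an augmentation preserving map $P\to P^{\otimes j}$. So the map $H^k(\Ga,M)\to H^k(Y,M)=H^k(P;M)$ factors through $H^k(T'^{\otimes j};M)$. All terms of $T$ and $T'$ are free over $\Z$, so this group is isomorphic to $H^k(T^{\otimes j};M)$.

The complex $T^{\otimes j}$ contains $\bar A^{\otimes j}[-j]$ as a subcomplex. Each term of the quotient is a direct sum of tensor products of some $C_i$ with a $\Z$-free module, and is therefore free over $\Z\Ga$. The quotient vanishes in degrees greater than $jd$. By (V1), $H^k(T^{\otimes j};M)$ embeds in $\Ext^{k+j}_{\Z\Ga}(\bar A^{\otimes j},M)$. This is zero, since a $\Z$-free module has projective dimension at most $r$ and $k+j>r$. This proves the first assertion.

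For the second, let $d\ge2$, and take $\Ga=\Z^r$, $H$, $k$ and $u$ as in the proof of Theorem \ref{finite}(2). In Section \ref{survival} let $X$ be the $d$-skeleton of an $H$-invariant triangulation of $\R^r$. Then $X^\Om$ is simply connected, so $\pi_1(W)=\Ga$. As in the proof of Theorem \ref{main}, $u$ is nonzero on a finite connected subcomplex $W_0$ of $W$ whose fundamental group maps onto $\Ga$. Since $\Ga$ is finitely presented, the kernel can be killed by attaching finitely many $2$-cells to $W_0$, and the inclusion into $W$ extends over these cells. Up to homotopy we obtain a finite simplicial complex $Y$ with $\pi_1(Y)=\Ga$ and a map $Y\to W$, such that $u$ is nonzero in $H^k(Y,\F_p)$.

There is an $H$-map $\widetilde Y\to X^\Om\to X$, and $H$ acts properly and cocompactly on both $\widetilde Y$ and $X$. The preimages of the open stars of the vertices of $X$ form a uniformly bounded cover of $\widetilde Y$ in which no point belongs to more than $d+1$ sets. Thus $\widetilde Y$ has macroscopic dimension at most $d$, while $k=\lfloor d(r+1)/(d+1)\rfloor$.
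\end{proof}

\end{document}
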